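\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\gep}{\varepsilon}
\newcommand{\Alt}{\mathrm{Alt}}

\title{Every cutoff profile occurs on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we prove that every cutoff profile, with any cutoff time and window, is realized by simple random walks on Cayley graphs. This answers a question of Teyssier. When the window is not too small, the graphs can be taken of degree eight. We also determine all the limits of the total-variation distance which are allowed by the product condition for random walks on abelian groups.
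\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a symmetric probability measure on a finite group $G$, and let $X_t$ be the product of $t$ independent elements with law $\mu$. When $\mu$ is uniform on a generating set which does not contain the identity, $X$ is the simple random walk on a Cayley graph. Writing $u_G$ for the uniform measure, we set
\begin{equation}
d(t):=\|\bbP(X_{\lfloor t\rfloor}\in\cdot)-u_G\|_{TV},\qquad t\ge0 .
\end{equation}
We let $\gamma$ denote the absolute spectral gap: $1-\gamma$ is the norm of the transition operator on the functions of $L^2(u_G)$ with mean zero. For a sequence of walks we write $d_n$ and $\gamma_n$.

The convergence to equilibrium can be observed on two scales. Let $t_n\to\infty$ and $0<w_n=o(t_n)$. The sequence has \textsl{profile} $p:\bbR\to[0,1]$, at time $t_n$ and with window $w_n$, if
\begin{equation}
\lim_{n\to\infty}d_n(t_n+cw_n)=p(c)
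\end{equation}
at every continuity point of $p$. It has \textsl{shape} $D:(0,\infty)\to[0,1]$, on the scale $t_n$, if
\begin{equation}
\lim_{n\to\infty}d_n(st_n)=D(s)
\end{equation}
at every continuity point of $D$. Cutoff is the case where $D$ is the indicator function of $(0,1)$, and it holds whenever there is a profile going from $1$ to $0$. A necessary condition for it is the \textsl{product condition}
\begin{equation}\label{prod}
\lim_{n\to\infty}\gamma_nt_n=\infty. \tag{H}
\end{equation}
We refer to \cite[Chapter 18]{LP} for background.

\medskip

The profiles which have been computed on transitive graphs are of a few familiar kinds. They are expressed in terms of Gaussian laws for the hypercube \cite{DGM} and for Ramanujan graphs \cite{LuP}, and of Poisson laws for random transpositions \cite{T1}. For general Markov chains, Teyssier \cite{T2} proved that every profile is possible, with any cutoff time and window. He asked whether this remains true for simple random walks on vertex-transitive graphs \cite[Question 5.5]{T2}, and expected a negative answer, even with no restriction on the degree.

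Concerning shapes, it is known that \eqref{prod} does not imply cutoff on groups. In an example due to Pak (see \cite[Chapter 18]{LP}), rare jumps to equilibrium produce the shape $e^{-s}\mathbf 1_{\{s<1\}}$. Blachar, Hermon and Salez \cite{BHS} recently showed that \eqref{prod} implies cutoff for continuous-time walks on abelian Cayley graphs of degree $O(\log|G|)$, and that it does not for slightly larger degrees.

\medskip

We show here that the answer to Teyssier's question is positive: Cayley graphs of the groups $\bbZ_2^N$ realize every profile, time and window (Theorem \ref{th:profile}). The shapes, on the other hand, are constrained. For abelian groups, and more generally for conjugacy-invariant walks, those which occur under \eqref{prod} are exactly the functions such that $D(s)^{1/s}$ is non-increasing (Theorem \ref{th:shape}). The examples behind these two results use rare jumps, and thus large degrees. In Section \ref{sec:bounded} we remove this feature and obtain every profile on $8$-regular Cayley graphs (Theorem \ref{th:bounded}).

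\section{Profiles and shapes on abelian groups}

We prove the two following statements.

\begin{theorem}\label{th:profile}
Let $p:\bbR\to[0,1]$ be non-increasing, and let $t_n,w_n\to\infty$ with $w_n=o(t_n)$. There are Cayley graphs of groups $\bbZ_2^{N_n}$, with $\gamma_n\to1$, on which the simple random walk has profile $p$ at time $t_n$ with window $w_n$.
\end{theorem}

\begin{theorem}\label{th:shape}
For $D:(0,\infty)\to[0,1]$ non-increasing and right-continuous, the following are equivalent.
\begin{itemize}
\item[(i)] $D$ is the shape, on a scale satisfying \eqref{prod}, of a sequence of random walks on finite groups whose step distributions are invariant under conjugation.
\item[(ii)] $D$ is the shape of a sequence of simple random walks on Cayley graphs of groups $\bbZ_2^{N_n}$, with $t_n\to\infty$ and $\gamma_n\to1$.
\item[(iii)] The function $s\mapsto D(s)^{1/s}$ is non-increasing.
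\end{itemize}
\end{theorem}

\begin{remark}
Condition {\rm(iii)} is the ``increasing failure rate average'' property of reliability theory \cite{BEM}. It forbids plateaus at a height in $(0,1)$, such as the one displayed by the product chain of \cite{Lac}.
\end{remark}

The examples for both theorems are provided by an approximation result which is uniform in time.

\begin{proposition}\label{pr:approx}
Let $f:\{0,1,2,\dots\}\to[0,1]$ satisfy $f(0)=f(1)=1$ and $f(b)=0$ for some $b$, and assume that $f(t)^{1/t}$ is non-increasing for $t\ge1$. For every $\gep>0$ there is a Cayley graph of a group $\bbZ_2^N$ such that $\gamma\ge1-\gep$ and $|d(t)-f(t)|\le\gep$ for all integers $t\ge0$.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:approx}}

We first build a weighted walk. Let $\Xi$ be a random variable in $\{2,\dots,b\}$ with $\bbP(\Xi>t)=f(t)^{1/t}$ for $t\ge1$. Let $Q$ be a large integer, $q$ a power of two which is large compared to $Q^b$, and $\mathcal X\subset\bbF_q$ a set of size $Q$. In $V:=\bbF_q^b$ consider
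\[
v(x):=(1,x,\dots,x^{b-1}),\qquad W_j:=\{v\ |\ v_1=\dots=v_j=0\}.
\]
We let $\mu$ be the law of $\lambda v(x)+w$, where $\lambda$ and $x$ are uniform in $\bbF_q$ and $\mathcal X$, the variables $\lambda,x,\Xi$ are independent, and $w$ is conditionally uniform in $W_\Xi$.

Fix $1\le t\le b$, and let $\Xi^*$ be the minimum of the values $\Xi_1,\dots,\Xi_t$ used in the first $t$ steps, so that $\bbP(\Xi^*>t)=f(t)$. Given the $\Xi_i$ and the $x_i$, the position $X_t$ is uniform in
\[
W_{\Xi^*}+\mathrm{span}\big(v(x_1),\dots,v(x_t)\big).
\]
If $\Xi^*\le t$ and the $x_i$ are distinct, this subspace is $V$ by the Vandermonde identity. If $\Xi^*>t$, the first $t+1$ coordinates of $X_t$ belong to a deterministic set of size at most $(qQ)^t$. The distance $d_\mu$ for this walk thus satisfies
\begin{equation}\label{weighted}
f(t)-Q^b/q\le d_\mu(t)\le f(t)+b^2/Q .
\end{equation}
The non-trivial characters of $V$ are indexed by the vectors $a\ne0$. Averaging over $\lambda$ and $w$ shows that the corresponding eigenvalue lies between $0$ and $\bbP(\langle a,v(x)\rangle=0)\le b/Q$.

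\medskip

We now remove the weights. As in \cite{BHS}, they are encoded in the sizes of random sets of generators. Let $Z:=\bbZ_2^R$. For each $v$ in the support of $\mu$, form $A_v\subset Z\setminus\{0\}$ by keeping each element independently with probability $\mu(v)$. Let $R\to\infty$. By Hoeffding's inequality and a union bound, we can choose these sets so that $|A_v|\sim\mu(v)2^R$ and so that the non-trivial Fourier coefficients of the uniform measure on $A_v$ are $O(R^{1/2}2^{-R/2})$.

Consider the Cayley graph of $V\times Z$ defined by $\{(v,z)\ |\ z\in A_v\}$. The law of the $V$-component of a step converges to $\mu$. Given the $V$-components of the first $t\ge2$ steps, Parseval's identity bounds the $\chi^2$-distance between the $Z$-component of $X_t$ and the uniform measure by $O(R^22^{-R})$. Hence $d(t)\to d_\mu(t)$ for $2\le t\le b$. We also have $d(1)\to1-1/|V|$ and $\gamma\ge1-b/Q-o(1)$. The times $t=0$ and $t>b$ are dealt with by monotonicity, since $f$ vanishes after $b$. We conclude using \eqref{weighted}. \qed

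\subsection{Proof of Theorem \ref{th:profile}}

Let $2\le a<b$ be integers, and let $g$ be a non-increasing function on the integers with $g(t)=1$ for $t<a$ and $g(t)=0$ for $t\ge b$. Proposition \ref{pr:approx} applies to $f(t):=g(t)^{t/a}$. As $0\le x-x^{1+y}\le y/e$ for $x\in[0,1]$ and $y\ge0$, it gives Cayley graphs with $\gamma$ arbitrarily close to $1$ and
\begin{equation}\label{uniform}
\sup_{t\in\{0,1,\dots\}}|d(t)-g(t)|\le\frac{b-a}{a}.
\end{equation}
It remains to take $a=\lfloor t_n-\sqrt{t_nw_n}\rfloor$, $b=\lceil t_n+\sqrt{t_nw_n}\rceil$, and $g(t)=p((t-t_n)/w_n)$ for $a\le t<b$. \qed

\medskip

Note that \eqref{uniform} also covers bounded windows, for which the profile is a function on the integers.

\subsection{Proof of Theorem \ref{th:shape}}

It is clear that (ii) implies (i). If (iii) holds, apply Proposition \ref{pr:approx} with $\gep=1/n$ to the function which equals $1$ for $t\le1$, $D(t/n)$ for $2\le t<n^2$, and $0$ afterwards. This gives (ii) with $t_n=n$. The remaining implication relies on the following inequality.

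\begin{lemma}\label{le:ifra}
Assume that $\mu$ is invariant under conjugation. For all integers $1\le k\le m$, $t\ge1$, $r\ge0$, and all $M\ge1$,
\begin{equation}
d(mt+r)\le\Big(d(kt)+\frac1M\Big)^{m/k}+\frac{2^m}M+M(1-\gamma)^r .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the set where the density of $X_{kt}$ with respect to $u_G$ exceeds $M$, and $B'$ the set where that of $X_{mt}$ exceeds $M^2$. We have $u_G(B)\le M^{-1}$ and $u_G(B')\le M^{-2}$. In particular
\begin{equation}\label{first}
\bbP(X_{kt}\in B)\le d(kt)+1/M .
\end{equation}
The restriction of the density of $X_{mt}$ to the complement of $B'$ has $L^2$-norm at most $M$. Applying the spectral bound to this part only, as is usual in the entropic approach to cutoff (see e.g.\ \cite{Sal}), we get
\begin{equation}\label{second}
d(mt+r)\le\bbP(X_{mt}\in B')+M(1-\gamma)^r .
\end{equation}

Write $X_{mt}=Y_1\cdots Y_m$, where the $Y_i$ are independent copies of $X_t$. For $I\subset\{1,\dots,m\}$ of size $k$, let $Y_I$ be the ordered product of the $Y_i$, $i\in I$. Then $X_{mt}=Y_IZ_I$, where $Z_I$ is the ordered product over $j\notin I$ of the elements $U_j^{-1}Y_jU_j$, and $U_j$ is the product of the $Y_i$ with $i\in I$, $i>j$. By invariance under conjugation, $Z_I$ is independent of $Y_I$. Since the density of $Y_I$ is at most $M$ outside $B$,
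\[
\bbP(X_{mt}\in B',\ Y_I\notin B)\le M\,u_G(B')\le1/M .
\]
Finner's inequality \cite{Fin} states that if each event $E_I$ of a family depends only on the independent variables $(Y_i)_{i\in I}$, and if each index belongs to exactly $\kappa$ of the sets $I$, then $\bbP(\bigcap E_I)\le\prod\bbP(E_I)^{1/\kappa}$. Here there are $\binom mk$ sets and $\kappa=\binom{m-1}{k-1}$, so that
\[
\bbP(X_{mt}\in B')\le\bbP(\forall I,\ Y_I\in B)+\frac{2^m}M\le\bbP(X_{kt}\in B)^{m/k}+\frac{2^m}M .
\]
Together with \eqref{first} and \eqref{second}, this gives the result.
\end{proof}

Assume (i), and let $s<s'$. Let $b>s'$ be a continuity point of $D$. Choose a fraction $m/k\ge s'/s$ and a continuity point $a>s$ such that $am/k<b$. We apply the lemma with $t=\lceil at_n/k\rceil$ and $r=\lfloor bt_n\rfloor-mt$, which is of order $t_n$. Letting $n\to\infty$ and then $M\to\infty$, we obtain from \eqref{prod} that
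\[
D(b)\le D(a)^{m/k}\le D(s)^{s'/s}.
\]
Letting $b$ decrease to $s'$ yields (iii). \qed

\section{An example with bounded degree}\label{sec:bounded}

We now show that large degrees are not needed.

\begin{theorem}\label{th:bounded}
There is a function $\varphi(t)=o(t)$ with the following property. Let $p:\bbR\to[0,1]$ be non-increasing, let $t_n\to\infty$, and let $\varphi(t_n)\le w_n=o(t_n)$. Then there are $8$-regular Cayley graphs on which the simple random walk has profile $p$ at time $t_n$ with window $w_n$.
\end{theorem}

\begin{remark}
A lower bound on the window cannot be avoided. On an $8$-regular graph, the law of $X_t$ is a mixture of laws of non-backtracking walks, whose length is distributed as the distance to the origin of the walk on the $8$-regular tree (see \cite{LuP}). This implies $d(t)-d(t+2)=O(t^{-1/2})$, so that profiles are constant when $w_n=o(\sqrt{t_n})$. We do not know the optimal $\varphi$. Note also that our graphs are not expanders: they leave open Peres's conjecture that cutoff holds on transitive expanders of bounded degree.
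\end{remark}

The theorem will be deduced from a statement about step functions.

\begin{proposition}\label{pr:steps}
Let $\gep>0$ and $1>f_1\ge\dots\ge f_J>0$, and set $f_0:=1$, $f_{J+1}:=0$. There exists $\delta\in(0,1/4]$ such that the following holds. Given
\[
1-\delta\le s_0<s_1<\dots<s_J\le1+\delta,
\]
and with the convention $s_{-1}:=0$, $s_{J+1}:=\infty$, there are $8$-regular Cayley graphs, indexed by a large real parameter $T$, whose distances $d_T$ satisfy
\begin{equation}
\limsup_{T\to\infty}|d_T(sT)-f_j|\le\gep
\end{equation}
for all $j\in\{0,\dots,J+1\}$ and $s\in(s_{j-1},s_j)\cap[1-\delta,1+\delta]$.
\end{proposition}

The idea is to run $N$ independent lamplighter walks on a cycle, whose lamps have components of types $0,\dots,J$. A slow mechanism mixes the components of type $j$ at time $s_jT$, whatever the lamplighter does. A fast one mixes them earlier, unless the range of the lamplighter is unusually small. We give this event a probability of order $1/N$. It then occurs for one of the $N$ walks with a probability that we can prescribe, while each lamplighter has ample time to reach equilibrium. The device of a slow branch of probability $1/N$ in an $N$-fold product comes from \cite{Lac}, where it is used for a non-transitive chain.

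\subsection{Construction}

Let $\cR_t$ be the range (maximum minus minimum) of a standard Brownian motion on $[0,t]$; its law has no atom. Let $K$ be a large constant, to be chosen in terms of $\gep$ and of the $f_j$, and set
\[
N:=\lfloor e^{\pi^2K}\rfloor,\qquad\theta_j:=-\log(1-f_j)\quad(1\le j\le J).
\]
The probability that a Brownian motion stays in $(-1/2,1/2)$ up to time $K$ is of order $e^{-\pi^2K/2}$. Hence for $K$ large we can define $1>r_1\ge\dots\ge r_J>0$ by $N\bbP(\cR_K\le r_j)=\theta_j$. We choose $\delta\le1/4$ such that
\begin{equation}\label{plateau}
|N\bbP(\cR_{Ks}\le r_j)-\theta_j|\le1/K\qquad\text{for }|s-1|\le\delta,\ 1\le j\le J.
\end{equation}

Unless stated otherwise, asymptotic notation refers to $T\to\infty$, with $K$ and the $s_j$ fixed. Let $k$ be the largest even integer such that $2Kk^2\log k\le\log T$, and set
\[
\ell:=\Big\lfloor\frac1k\sqrt{\frac T{4NK}}\Big\rfloor,\qquad L:=k\ell,\qquad m_j:=\lceil k^{1/(2s_j)}\rceil\quad(0\le j\le J).
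\]
We have $k^{2/5}\le m_j\le k^{2/3}+1$, $k=\ell^{o(1)}$, and
\begin{equation}\label{scales}
L^2\sim\frac T{4NK},\qquad\log\ell\sim Kk^2\log k,\qquad(m_j-1)^{Ksk^2}=\ell^{\frac s{2s_j}+o(1)} .
\end{equation}

Let $\Lambda_j:=\Alt(m_j)$ and $\Lambda:=\Lambda_0\times\dots\times\Lambda_J$. We call the elements of $\bbZ_k$ \textsl{posts}. The post $i$ is \textsl{fast} for the type $j\ge1$ if $0\le i\le(1-r_j)k$, and no post is fast for the type $0$. Define $H_{i,j}\subset\Lambda_j$ to be
\begin{itemize}
\item the whole group $\Lambda_j$, if $i$ is fast for $j$;
\item otherwise, the stabilizer of the point $1$ if $i$ is even, and of the point $2$ if $i$ is odd.
\end{itemize}
The group $H:=\prod_{i,j}H_{i,j}$ satisfies $\log|H|=O(k^{5/3}\log k)$, so that $|H|=\ell^{o(1)}$.

It is generated by two elements $a,b$ of order larger than two. Indeed, by a theorem of Hall \cite{Hall}, generating pairs of non-abelian simple groups generate the direct product as soon as no isomorphism between two factors maps one pair to the other. By a theorem of Dixon \cite{Dix}, the proportion of pairs which generate $\Alt(m)$ tends to one, and only a vanishing proportion of pairs contain an involution. Hence $\Alt(m)$ has $(1/4-o(1))m!$ suitable pairs up to automorphism. For the values of $m$ involved, this is much larger than the number $k(J+1)$ of factors of $H$.

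\medskip

Recall that the wreath product $\Gamma\wr\bbZ_n$ consists of the pairs $(\omega,x)\in\Gamma^{\bbZ_n}\times\bbZ_n$, and that right multiplication by $(\omega',x')$ changes $\omega(y)$ into $\omega(y)\omega'(y-x)$ and $x$ into $x+x'$. Our group is
\[
G:=W\wr\bbZ_N,\qquad\text{where }W:=\Lambda\wr\bbZ_L .
\]
We embed $H$ in $W$ by placing $(h_{i,j})_j$ at the position $i\ell$, for every post $i$, and the identity elsewhere. Thus when the lamplighter is at $x$, an element $h\in H$ multiplies the lamp at $x+i\ell$ by $(h_{i,j})_j$. We then say that this lamp is at the post $i$.

An element of $G$ is made of $N$ copies of $W$ and of a pointer in $\bbZ_N$. Two generators move the pointer by $\pm1$. The six others act on the copy under the pointer: they move its lamplighter by $\pm1$, or multiply it by $a^{\pm1}$ or $b^{\pm1}$. These eight elements are distinct and form a symmetric set. They generate $G$, since the stabilizers of $1$ and $2$ generate $\Lambda_j$.

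\subsection{Proof of Proposition \ref{pr:steps}}

Fix $j$ and $s$ as in the statement. Given the trajectory of the pointer, the $N$ copies evolve independently. By the ergodic theorem and \eqref{scales}, with probability tending to one each of them makes $(1+o(1))3KsL^2$ steps before time $sT$.

We thus start by studying a single copy after $M$ steps, where $M=M(T)$ is an arbitrary sequence with $M\sim3KsL^2$. The position of its lamplighter, lifted to $\bbZ$, is a walk $S$ which moves by $\pm1$ with probability $1/6$ each and otherwise \textsl{holds}. At each hold, an independent uniform element of $\{a^{\pm1},b^{\pm1}\}$ is applied. Let $R$ be the range of $S$ up to time $M$. By Donsker's theorem,
\begin{equation}\label{donsker}
R/L\text{ converges in law to }\cR_{Ks}.
\end{equation}

For $\rho\in\{0,\dots,\ell-1\}$, the \textsl{class} $\rho$ is the set of the $k$ lamps whose position is $\rho$ modulo $\ell$. These lamps are modified only when $S$ holds in $\rho+\ell\bbZ$. Let $\sigma_1$ be the hitting time of $\rho+\ell\bbZ$, and $\sigma_{u+1}$ the first time after $\sigma_u$ at which $S$ is at a point of $\rho+\ell\bbZ$ other than $S_{\sigma_u}$. Note that $\sigma_{u+1}\ge\sigma_u+\ell$. We call $[\sigma_u,\sigma_{u+1})$ the $u$-th \textsl{visit} of the class, and let $n_\rho$ be the number of visits which start by time $M$. During a visit each lamp of the class keeps the same post, and this post changes by $\pm1$ from one visit to the next.

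A visit is \textsl{short} if $S$ holds fewer than $\ell^{1/4}$ times at $S_{\sigma_u}$ during $[\sigma_u,\sigma_u+\ell)$. A visit which starts by time $M$ is \textsl{faulty} if it is short or if $\sigma_u>M-\ell$.

\begin{lemma}\label{le:visits}
Set $\bar n:=Ksk^2$. There exists $\zeta=\zeta(T)\to0$ such that, with probability tending to one,
\begin{itemize}
\item[(i)] $n_\rho\ge(1-\zeta)\bar n$ for every class, and $n_\rho\le(1+\zeta)\bar n$ for all but $\zeta\ell$ classes;
\item[(ii)] no class has more than five faulty visits, and at most $\ell^{4/5}$ classes have a faulty visit.
\end{itemize}
\end{lemma}

\begin{proof}
For a given class, the increments $\sigma_{u+1}-\sigma_u$ are i.i.d.\ with mean $3\ell^2$ and variance $O(\ell^4)$, and $\sigma_1$ has mean $O(\ell^2)$. Hence $n_\rho/\bar n\to1$ in probability, uniformly in $\rho$. The second half of (i) follows by Markov's inequality.

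For the first half, fix an integer $Q\ge2$ and set $h:=\lceil\ell/Q\rceil$. Every class is of the form $\rho=\rho'+e$, where $0\le e\le h$ and $\rho'$ is one of the $Q$ classes $\lfloor v\ell/Q\rfloor$, $0\le v<Q$. Call a visit of $\rho'$ \textsl{wide} if $S$ reaches $S_{\sigma_u}+h$ during this visit. Visits fail to be wide independently, with probability $h/(\ell+h)\le2/Q$.

During a wide visit the walk goes through $S_{\sigma_u}+e$. If two consecutive visits are wide, a new visit of $\rho$ therefore starts between the first such passage in each of them. Thus $n_\rho$ is at least $n_{\rho'}-2$ minus twice the number of visits, among these $n_{\rho'}$, which are not wide. The law of large numbers for the $Q$ classes $\rho'$ gives $\min_\rho n_\rho\ge(1-10/Q)\bar n$ with probability tending to one. As $Q$ is arbitrary, (i) is proved.

We turn to (ii). An increment $\sigma_{u+1}-\sigma_u$ exceeds $\ell^2$ with probability bounded from below, and $M=O(\ell^2\log\ell)$. By Hoeffding's inequality and a union bound, $\max_\rho n_\rho\le(\log\ell)^2$ with probability tending to one.

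The time $\tau$ between two successive holds at a given point satisfies $\mathbb E[\tau\wedge\ell]=O(\sqrt\ell)$. By Markov's inequality, a visit is short with probability $O(\ell^{-1/4})$, and this happens independently for the successive visits of a class. Among the first $(\log\ell)^2$ visits of each class, the probability that some class has five short ones is thus $O(\ell^{-1/4}(\log\ell)^{10})$. The expected number of classes having at least one is $O(\ell^{3/4}(\log\ell)^2)$.

Finally, at most one visit of each class starts in $(M-\ell,M]$. With probability tending to one $S$ meets at most $\ell^{3/4}$ points during this time interval, which bounds the number of classes concerned.
\end{proof}

We say that $S$ is \textsl{regular} if (i) and (ii) hold. Given $S$, each visit applies an element of $H$ to the lamps of its class, and these elements are independent. For a visit which is not faulty, this element is obtained by at least $\ell^{1/4}$ steps of the simple random walk on a $4$-regular Cayley graph of $H$.

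This graph is not bipartite, since $H$ is perfect. Cheeger's inequality for the two-step walk then shows that its absolute spectral gap is at least of order $|H|^{-2}=\ell^{-o(1)}$. The element is therefore within $\ell^{-3}$ of uniform in total variation. There are at most $M+1=\ell^{2+o(1)}$ visits in all. At the cost of an error $o(1)$, we assume from now on that \emph{the visits which are not faulty apply exactly uniform elements of $H$}.

\begin{lemma}\label{le:mixed}
Let $\eta>0$. Assume that $S$ is regular, and either that $j=J+1$, or that $1\le j\le J$ and $R>(r_j+\eta)L$. Then the conditional law of the lamps given $S$ is within $o(1)$ of the uniform measure on $\Lambda^{\bbZ_L}$, uniformly in $S$.
\end{lemma}

\begin{proof}
Condition also on the elements applied during the faulty visits. The components $\omega_{j'}(y)$, for $y\in\bbZ_L$ and $0\le j'\le J$, are then independent. Such a component is exactly uniform if the lamp $y$ is at a post which is fast for $j'$ during a visit which is not faulty.

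Consider first $j'\ge j$. The positions of the lamplighter which put $y$ at a fast post are spaced by $\ell$ along an arc of length $(1-r_{j'})L+O(\ell)$. Since $r_{j'}\le r_j$, the walk meets a number of them which is at least of order $k$. This is more than five, so that $\omega_{j'}(y)$ is uniform.

Consider now $j'<j$, so that $s_{j'}<s$, and write $m=m_{j'}$. Let $\Pi_1,\Pi_2$ be the operators on $L^2(\Lambda_{j'})$ which average over right multiplication by the stabilizers of $1$ and of $2$. They are the orthogonal projections onto the functions of $g(1)$ and of $g(2)$. As $(g(1),g(2))$ is a uniform pair of distinct points, $\Pi_1\Pi_2$ has norm $1/(m-1)$ on functions with mean zero.

If the lamp is never at a fast post during a non-faulty visit, its non-faulty visits form at most six runs, in which $\Pi_1$ and $\Pi_2$ alternate because $k$ is even. The faulty visits act by isometries. So in all cases, by \eqref{scales}, the $\chi^2$-distance of $\omega_{j'}(y)$ to the uniform measure is at most
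\begin{equation}\label{runs}
|\Lambda_{j'}|\,(m-1)^{-2(n_\rho-11)}\le\ell^{-s/s_{j'}+o(1)},
\end{equation}
where $\rho$ is the class of $y$. This is $o(1/L)$, and the result follows because $1+\chi^2$ is multiplicative for product measures.
\end{proof}

To detect the copies which are not mixed when $j\le J$, let $\Lambda_j$ act on $\bbR^{m_j}$ by permutation of the basis vectors, and set
\[
v:=e_1-e_2,\qquad\Phi(\omega):=\sum_{y\in\bbZ_L}\langle\omega_j(y)v,v\rangle .
\]
Since $s<s_j$, we can fix $\beta$ such that $1/2<\beta<1-s/(2s_j)$.

\begin{lemma}\label{le:unmixed}
Under the uniform measure, $\Phi\ge\ell^\beta$ with probability $o(1)$. Let $\eta>0$. Assume that $S$ is regular, and either that $j=0$, or that $1\le j\le J$ and $R<(r_j-\eta)L$. Then $\Phi\ge\ell^\beta$ with conditional probability $1-o(1)$, uniformly in $S$.
\end{lemma}

\begin{proof}
Each term of $\Phi$ is bounded by $2$. Under the uniform measure $\Phi$ has mean zero and variance at most $4L=o(\ell^{2\beta})$. Given $S$ the classes are independent, so that the conditional variance of $\Phi$ is at most $4k^2\ell=o(\ell^{2\beta})$. By Chebyshev's inequality it is enough to show that the conditional mean is much larger than $\ell^\beta$.

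Write $m=m_j$, and restrict the action to the vectors whose coordinates sum to zero. The mean of a uniform element of $\Lambda_j$ is then $0$. The mean of a uniform element of the stabilizer of $c\in\{1,2\}$ is the orthogonal projection onto the unit vector $z_c$ proportional to $e_c-m^{-1}(1,\dots,1)$. We have
\[
\langle z_1,z_2\rangle=-\frac1{m-1},\qquad\langle v,z_1\rangle=-\langle v,z_2\rangle=\sqrt{\frac m{m-1}} .
\]
Let $y$ belong to a class $\rho$ with no faulty visit. The mean of its term is $0$ if $y$ has been at a fast post. Otherwise the two projections alternate, the signs cancel, and the mean is $m(m-1)^{-n_\rho}$. If the class has a faulty visit, the argument used for \eqref{runs} bounds the absolute value of the mean by $2(m-1)^{-(n_\rho-11)}$.

Under our assumption, a proportion bounded from below of the lamps are never at a fast post. By regularity, all but $o(L)$ of them belong to a class with no faulty visit and with $n_\rho\le(1+\zeta)\bar n$. Using \eqref{scales}, the conditional mean of $\Phi$ is at least
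\[
\ell^{1-\frac s{2s_j}+o(1)}-\ell^{\frac45-\frac s{2s_j}+o(1)},
\]
which is much larger than $\ell^\beta$.
\end{proof}

Set $\alpha:=\bbP(\cR_{Ks}\le r_j)$ if $1\le j\le J$, $\alpha:=1$ if $j=0$, and $\alpha:=0$ if $j=J+1$. By \eqref{plateau}, we have
\begin{equation}\label{poisson}
1-(1-\alpha)^N=f_j+o_K(1).
\end{equation}
Here and below $o_K(1)$ tends to zero as $K\to\infty$, uniformly in $s$ and in the choice of $s_0,\dots,s_J$.

For $j\le J$, consider the event that $\Phi\ge\ell^\beta$ for one of the $N$ copies. Lemmas \ref{le:visits} and \ref{le:unmixed} and \eqref{donsker}, with $\eta$ arbitrarily small, give
\begin{equation}\label{lower}
\liminf_{T\to\infty}d_T(sT)\ge1-(1-\alpha)^N .
\end{equation}
This is trivially true for $j=J+1$, and it completes the case $j=0$.

\medskip

It remains to prove the matching upper bound for $j\ge1$. For a single copy, let $F$ be the event $\{R>r_jL\}$, or the sure event if $j=J+1$, so that $\bbP(F)\to1-\alpha$. By Lemmas \ref{le:visits} and \ref{le:mixed} and \eqref{donsker}, the law of the copy conditioned on $F$ is within $o(1)$ of the product of the uniform measure on the lamps and of the law $\nu$ of $S_M$ modulo $L$ given $F$. We must check that $\nu$ is so close to uniform that $N$ independent copies of it still are.

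The density of $\nu$ with respect to the uniform measure on $\bbZ_L$ is $(1+g_1-g_2)/\bbP(F)$, where $1+g_1$ is the density of $S_M$ modulo $L$, and $g_2$ is that of its restriction to $F^c$. Let $C$ denote absolute constants. Diagonalizing the walk on $\bbZ_L$ and using $s\ge3/4$, we find
\[
\limsup_{T\to\infty}\|g_1\|_\infty\le2\sum_{i\ge1}e^{-2\pi^2i^2Ks}\le Ce^{-3\pi^2K/2}.
\]
On $F^c$ the range of $S$ up to time $M-L^2$ is at most $L$. After $L^2$ further steps, the density of the walk on $\bbZ_L$ is at most $C$ whatever its starting point. Hence
\[
\limsup_{T\to\infty}\|g_2\|_\infty\le C\,\bbP(\cR_{K/2}\le1).
\]
Moreover $\|g_2\|_1\to\alpha\le(\theta_1+1)/N$. As $\|g_2\|_2^2\le\|g_2\|_1\|g_2\|_\infty$, the $\chi^2$-distance of $\nu$ to the uniform measure satisfies
\begin{equation}
\limsup_{T\to\infty}N\chi^2(\nu)\le C\Big(e^{-2\pi^2K}+(\theta_1+1)\bbP(\cR_{K/2}\le1)\Big)=o_K(1).
\end{equation}

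Given a typical trajectory of the pointer, $F$ holds for all the copies with probability $(1-\alpha)^N+o(1)$. Conditioned on this event the copies are still independent, and their joint law is within $o_K(1)+o(1)$ of the uniform measure on $W^N$. The pointer performs a lazy walk on the fixed cycle $\bbZ_N$, so its position is asymptotically uniform. By convexity of the total-variation distance,
\begin{equation}\label{upper}
\limsup_{T\to\infty}d_T(sT)\le1-(1-\alpha)^N+o_K(1).
\end{equation}
The proposition follows from \eqref{poisson}, \eqref{lower} and \eqref{upper} by taking $K$ large enough. \qed

\subsection{Proof of Theorem \ref{th:bounded}}

For an integer $q\ge1$, set $J:=2q^2$ and $c_j:=-q+j/q$ for $0\le j\le J$, and let $c_j':=c_j-1/(2q)$. A \textsl{$q$-pattern} is a non-increasing sequence $f_1,\dots,f_J$ with values in $\{\frac1{q+1},\dots,\frac q{q+1}\}$. There are finitely many of them, so that Proposition \ref{pr:steps} with $\gep=1/q$ gives a value $\delta(q)$ which is valid for all.

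Say that a pair of integers $(q,i)$ is \textsl{admissible} if $i\ge(q+1)/\delta(q)$. For such a pair we apply the proposition with $s_j=1+c_j/i$. We obtain $T_0(q,i)$ such that, for every $T\ge T_0(q,i)$ and every $q$-pattern, some $8$-regular Cayley graph satisfies
\begin{equation}\label{grid}
\big|d\big((1+c_j'/i)T\big)-f_j\big|\le2/q\qquad\text{for }1\le j\le J .
\end{equation}
For $T\ge1$, let $I(T)$ be the largest integer $i\le T$ such that $T\ge T_0(q,i')$ for all the admissible pairs with $i'\le i$. There are finitely many such pairs for each $i$, hence $I(T)\to\infty$. We set $\varphi(T):=T/I(T)$.

Now let $p$, $t_n$ and $w_n$ be as in the theorem. The integers $i_n:=\lfloor t_n/w_n\rfloor$ tend to infinity and satisfy $i_n\le I(t_n)$. Let $q_n$ be the largest $q$ such that $(q,i_n)$ is admissible, so that $q_n\to\infty$. Choose a $q_n$-pattern with $|f_j-p(c_j)|\le1/q_n$ for all $j$, and a graph satisfying \eqref{grid} with $q=q_n$, $i=i_n$ and $T=t_n$.

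For fixed $c$, we have $t_n+cw_n=(1+(c+o(1))/i_n)t_n$. This time lies between two of the times appearing in \eqref{grid}, for which $c'_j\to c$. Since $d_n$ is monotone, $d_n(t_n+cw_n)$ converges to $p(c)$ whenever $p$ is continuous at $c$. \qed

\end{document}
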